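# The optimal decay rate of time averages for kinetic Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the optimal decay rate of time averages for the kinetic Fokker–Planck equation on the torus. The result holds for every smooth radially nonincreasing equilibrium, every dimension, every torus size and every averaging window. The rate is the smaller of the spectral gap in velocity and the ground state energy of a truncated quartic oscillator. The spatially inhomogeneous part of a solution always decays exponentially, even for subexponential and polynomial equilibria, with no moment assumption on the data. We also characterize the rate for arbitrary equilibria and transport fields, and improve the known rates under spatial confinement.

## 1. The problem and the known results

Let $\mu=e^{-V}dv$ be a probability measure on $\mathbb R^d$ with $V$ smooth. Let $S=-\Delta_v+\nabla V\cdot\nabla_v$, and let $\mathrm{gap}\ge0$ be its spectral gap in $L^2(\mu)$. On the torus of side $L$, consider
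$$\partial_th+v\cdot\nabla_xh+Sh=0,\qquad h_0\in L^2(dx\,d\mu).\tag{1}$$
Put $\kappa=2\pi/L$, write $\bar h$ for the average of $h$ in $x$, and set
$$\mathcal H_\tau(t)=\frac1\tau\int_t^{t+\tau}\|h(s)\|^2ds .$$
We study three optimal rates.

- $\lambda(\tau,L)$ is the largest constant such that $\mathcal H_\tau(t)\le e^{-\lambda t}\mathcal H_\tau(0)$ for all $t\ge 0$ and all solutions of zero total average.
- $\lambda_{\ne}(\tau,L)$ is the same constant for solutions with $\bar h=0$.
- $\lambda^\flat(\tau,L)\ge\lambda(\tau,L)$ is defined like $\lambda$, with $\|h_0\|^2$ in place of $\mathcal H_\tau(0)$.

Brigati [5], building on Albritton, Armstrong, Mourrat and Novack [1], treated $\mu=\gamma_\alpha\propto e^{-\langle v\rangle^\alpha}$, where $\langle v\rangle=\sqrt{1+|v|^2}$. His main theorem states that $\lambda^\flat>0$ for $\alpha\ge1$, with a lower bound of order $\tau/L^3$ for large $L>\tau$. For $\alpha<1$ he obtains algebraic decay under a moment assumption on $h_0$.

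The best related results that I know are the following.

- For Gaussian $\mu$, Gadat and Miclo [13] computed the norm of the semigroup exactly.
- Under a Poincaré inequality, the mode $k$ decays at rate at least $c|k|^2/(1+|k|^2)$, with $c$ depending on $\mu$ (Bouin, Dolbeault, Mischler, Mouhot and Schmeiser [4a]).
- For subexponential and polynomial equilibria, the decay estimates in [4b, 4c] are algebraic and require weighted data.
- With a confining potential and Gaussian velocities, Cao, Lu and Wang [8] obtained rates of optimal order for convex potentials; see also [12].
- Brigati and Stoltz [6] extended the time-average method to general kinetic energies. Their constants involve moments of $\nabla V$ and $\nabla^2V$, and the dimension.
- For weak confinement in both variables, the best rates are those of Brigati, Stoltz, Wang and Wang [7], following Grothaus and Wang [14].

## 2. New results

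Call $\mu$ *radially nonincreasing* if $V$ is a nondecreasing function of $|v|$. For $k>0$ and $\tau\in(0,\infty]$ define
$$E(k,\tau)=\inf_{\|g\|_{L^2(\mu)}=1}\int\Big(|\nabla g|^2+k^2\min\{v_1^4,\tau^2\}\,|g|^2\Big)d\mu .$$

**Theorem 1.** *Let $\mu$ be radially nonincreasing. For all $d\ge1$ and $L,\tau>0$ we have $E(\kappa,\tau)>0$ and*
$$10^{-6}E(\kappa,\tau)\le\lambda_{\ne}(\tau,L)\le54\,E(\kappa,\tau),\qquad\lambda=\min\{2\,\mathrm{gap},\lambda_{\ne}\}.$$
*Moreover, with $E_\infty=E(\kappa,\infty)$, for all $t\ge0$,*
$$1-27E_\infty t\le\sup_{\bar h_0=0,\ \|h_0\|=1}\|h(t)\|^2\le2\exp(-10^{-6}E_\infty t).\tag{2}$$

No Poincaré inequality, moment bound or Hessian bound is assumed. Below, $\asymp_\alpha$ means equality up to constants depending only on $\alpha$.

**Corollary 2.** *In (a) and (b), let $\mu=\gamma_\alpha$ and $\ell=d^{1/\alpha-1/2}$.*

*(a) For every $\alpha>0$,*
$$\lambda_{\ne}\asymp_\alpha E(\kappa,\tau)\asymp_\alpha\min\{\ell^4L^{-2},\ \tau^2L^{-2},\ L^{-2/3}\}.$$

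*(b) For every $\alpha\ge1$,*
$$\lambda\asymp_\alpha\lambda^\flat\asymp_\alpha\min\{\ell^{-2},\ \ell^4L^{-2},\ \tau^2L^{-2}\}.$$
*If $L\le c_\alpha\ell\min\{\ell^2,\tau\}$, then $\lambda=\lambda^\flat=2\,\mathrm{gap}$ exactly.*

*(c) Let $\mu\propto\langle v\rangle^{-d-q}$ with $q>0$, and let $L\ge2\pi$, $\tau\ge\kappa^{-2/3}$. Then*
$$\lambda_{\ne}\asymp_{d,q}\begin{cases}L^{-2},&q>4,\\ L^{-2}\log L,&q=4,\\ L^{-(q+2)/3},&q<4.\end{cases}$$

Part (b) gives the best constant in the main theorem of [5], simultaneously in $d$, $L$ and $\tau$. It also shows that the explicit formula in [5], which is linear in $\tau$ as $\tau\to0$, cannot hold for very small $\tau$: the true order is $\tau^2$.

For $\alpha<1$, note that $\bar h(t)=e^{-tS}\bar h_0$. Combining (2) with the known algebraic bound for this homogeneous equation [4b, 5] gives, for zero-average data and $\sigma>0$,
$$\|h(t)\|^2\le K_{\alpha,\sigma,d}\,(1+t)^{-\frac{\sigma}{2(1-\alpha)}}\|\langle v\rangle^{\sigma/2}\bar h_0\|^2+2e^{-c_\alpha\min\{\ell^4L^{-2},L^{-2/3}\}t}\|h_0\|^2 .$$
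Thus only $\bar h_0$ needs a moment. The spatial density $\int h\,d\mu$ decays exponentially for all $L^2$ data of zero average.

The exponents $2$ and $2/3$ are the familiar ones of Taylor dispersion and enhanced dissipation. The exponent $(q+2)/3$ is that of the fractional diffusion limit (see [4c] and its references). What is new is the uniform two-sided estimate, in $L^2(dx\,d\mu)$ with no extra weight. The absolute constants are not optimized, so for one fixed Gaussian example earlier numerical bounds are better.

### Arbitrary equilibria and transport fields

Now let $V$ be arbitrary, and replace $v\cdot\nabla_x$ in (1) by $b(v)\cdot\nabla_x$ with $b$ smooth. For a smooth real function $W$, let $\Lambda(W)$ be the infimum of the numbers $\varepsilon>0$ with the following property. There are $s\in\mathbb R$ and a compactly supported Lipschitz function $g\ge0$ such that $\|g\|=1$, $\|\nabla g\|^2\le\varepsilon$, and
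$$\Big|\int(W-s)\varphi\,g^2d\mu\Big|\le\sqrt\varepsilon\,\|g\nabla\varphi\|+\varepsilon\|g\varphi\|\tag{3}$$
for all real locally Lipschitz $\varphi$. Put $\Lambda=\inf\{\Lambda(k\cdot b):k\in\kappa\mathbb Z^d\setminus\{0\}\}$.

**Theorem 3.** *For all $V$, $b$, $d$, $L$ and $\tau$ we have $\lambda_{\ne}\le108\Lambda$. If $\Lambda>0$ and $\tau\ge2/\Lambda$, then also $\lambda_{\ne}\ge\Lambda/4$.*

### Spatial confinement

Let $\nu=e^{-\phi}dx$ be a probability measure on $\mathbb R^d$, with $\phi$ smooth and $\nabla^2\phi\ge-K$, $K\ge0$. The equation studied in [6, 7] is
$$\partial_th+\nabla V\cdot\nabla_xh-\nabla\phi\cdot\nabla_vh+\xi Sh=0\quad\text{in }L^2(\nu\otimes\mu),\qquad\xi>0.\tag{4}$$
We assume that (4) defines a Markov semigroup whose generator has $C_c^\infty$ as a core. This is standard when the derivatives of $\phi$ and $V$ of order at least two are bounded, as in the examples below.

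Translate $\mu$ to have mean zero. The only quantitative hypothesis on $\mu$ is
$$\mathrm{Cov}(\mu)\le P\,\mathrm{Id},\qquad\Big|\int v\,g\,d\mu\Big|\le P\|\nabla g\|\quad(g\in C_c^\infty).\tag{M}$$
It holds if $\mu$ has Poincaré constant $P=1/\mathrm{gap}$. By (8) below, it also holds for radially nonincreasing $\mu$ with $P=2(\int v_1^4d\mu)^{1/2}$.

**Theorem 4.** *Let $h$ solve (4) with zero average.*

*(a) If $\mu$ has Poincaré constant $P$ and $\nu$ has spectral gap $m>0$, then*
$$\|h(t)\|^2\le\tfrac{17}{15}\exp\Big(-\frac{\xi m\,t}{9\,(P(m+K)+\xi^2)}\Big)\|h_0\|^2 .$$

*(b) Assume (M). Suppose that $\nu$ and $\mu$ satisfy weak Poincaré inequalities $\mathrm{Var}(g)\le s\|\nabla g\|^2+\beta(s)\,\mathrm{osc}(g)^2$ for $s\ge1$, with profiles $\beta_x$ and $\beta_v$. There is $c=c(P,K,\xi)>0$ such that for all $s\ge1$,*
$$\|h(t)\|^2\le\tfrac{17}{15}\big(e^{-ct/s}+\beta_x(s)+\beta_v(s)\big)\mathrm{osc}(h_0)^2 .$$
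*If $\beta_x+\beta_v=O(s^{-r})$ and $h_0$ is bounded, then $\|h(t)\|^2=O(t^{-r})$.*

Part (a) extends the dimension-free rate of [8] from Gaussian velocities to every kinetic energy with a Poincaré inequality.

For (b), the potentials $\langle\cdot\rangle^a$ with $a<1$ and $(d+p)\log\langle\cdot\rangle$ have profiles $Ce^{-cs^{a/(2-2a)}}$ and $Cs^{-p/2}$ respectively [9]. For $a,\alpha\in(0,1)$, $p>0$ and $q>4$ this gives the following bounds on $\|h(t)\|^2$.

| $\phi$ | $V$ | [7, Table 1] | Theorem 4 |
|---|---|---|---|
| $\langle x\rangle^a$ | $\langle v\rangle^\alpha$ | $\exp(-ct^{a\alpha/(2a+2\alpha-3a\alpha)})$ | $\exp(-ct^{\theta/(2-\theta)})$, $\theta=\min\{a,\alpha\}$ |
| $(d+p)\log\langle x\rangle$ | $(d+q)\log\langle v\rangle$ | $t^{-pq/(4+2p+2q)}$ | $t^{-\min\{p,q\}/2}$ |
| $(d+p)\log\langle x\rangle$ | $\langle v\rangle^\alpha$ | $t^{-p/2+\varepsilon}$ | $t^{-p/2}$ |
| $\langle x\rangle^a$ | $(d+q)\log\langle v\rangle$ | $t^{-q/2+\varepsilon}$ | $t^{-q/2}$ |

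I do not claim matching lower bounds for Theorem 4.

## 3. Preliminaries

**Fourier modes.** For smooth real $W$, the operator $S+iW$ on $C_c^\infty$ is accretive in $L^2(\mu;\mathbb C)$. Its closure $A$ is m-accretive. Indeed, suppose $f\in L^2(\mu)$ solves $(1+S-iW)f=0$. Then $f$ is smooth, and testing with $\eta^2f$ for a cutoff $\eta$ gives
$$\|\eta f\|^2+\|\nabla(\eta f)\|^2=\|f\nabla\eta\|^2 .$$
Letting $\eta\to1$ gives $f=0$.

Solutions $f(t)=e^{-tA}f_0$ are smooth for $t>0$ by local parabolic regularity. By density they satisfy
$$\|f(t)\|^2+2\int_0^t\|\nabla f\|^2=\|f_0\|^2 .\tag{5}$$
The Fourier modes of $h$ are such solutions, with $W=k\cdot b$ and $k\in\kappa\mathbb Z^d$.

By (5), $\mathcal H_\tau'(t)=-\frac2\tau\int_t^{t+\tau}\|\nabla_vh\|^2$. Differentiation at $t=0$ and Grönwall's lemma therefore show that $\lambda_{\ne}$ is the best constant in
$$\lambda_{\ne}\int_0^\tau\|f\|^2\le2\int_0^\tau\|\nabla f\|^2=\|f_0\|^2-\|f(\tau)\|^2,\tag{6}$$
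taken over all solutions of all modes $k\ne0$. For the mean-zero solutions of the mode $k=0$, the best constant is $2\,\mathrm{gap}$ by the spectral theorem. Hence $\lambda=\min\{2\,\mathrm{gap},\lambda_{\ne}\}$. The spectral theorem also gives $\lambda^\flat\le2\,\mathrm{gap}$.

**Slicing.** From here to the end of Section 5, $\mu$ is radially nonincreasing and $b(v)=v$. After a rotation, $W=ky$ with $k>0$ and $v=(y,v')$. Put $n(a,v')=-\partial_ae^{-V(a,v')}$, which is nonnegative for $a>0$. For $F\ge0$,
$$\int_{y>0}F\,d\mu=\int dv'\int_0^\infty\Big(\int_0^aF(y,v')\,dy\Big)n(a,v')\,da,\tag{7}$$
and symmetrically for $y<0$. So an inequality between integrals that holds on every interval $(0,a)$ and $(-a,0)$ also holds for $\mu$.

Apply this to Hardy's inequality $\int_0^a|f/y|^2\le4\int_0^a|f_y|^2$ for the part of $f$ that is odd in $y$. We obtain
$$\Big|\int f\psi\,d\mu\Big|\le2\|y\psi\|\,\|\partial_yf\|\qquad\text{for $\psi\in L^2(\mu)$ odd in $y$}.\tag{8}$$

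**Lemma 5.** *$E(k,\infty)\le4k^{2/3}$ and $E(k,\infty)\le10\,E(k,k^{-2/3})$.*

*Proof.* Put $R=k^{-1/3}$, so that $k^2R^4=R^{-2}$. The function $g=(R-|y|)_+$ satisfies $\int_0^ag_y^2\le3R^{-2}\int_0^ag^2$ for every $a$. With (7) this proves the first bound.

For the second, let $\|g\|=1$ and let $\varepsilon$ be the energy of $g$ in the definition of $E(k,R^2)$. With $p=\int_{|y|>R}|g|^2d\mu$ we have $\|\nabla g\|^2+p/R^2\le\varepsilon$. Take $\eta=\min\{1,R^2/y^2\}$. Then
$$\|\nabla(\eta g)\|\le\|\nabla g\|+2\sqrt p/R\le\sqrt{5\varepsilon},\qquad y^4\eta^2=\min\{y^4,R^4\},\qquad\|\eta g\|^2\ge1-R^2\varepsilon .$$
So $E(k,\infty)(1-R^2\varepsilon)\le6\varepsilon$. The first bound now gives $E(k,\infty)\le10\varepsilon$. ∎

## 4. Proof of Theorem 1

### 4.1 A kinetic Hardy inequality

The next proposition is the main step. It uses Hörmander's commutator $[\partial_y,\partial_t+iky]=ik$ and time-dependent weights, as in classical hypocoercivity [15]. We apply the commutator on the flat slices in (7), so no derivative of $V$ appears.

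**Proposition 6.** *Let $0<T\le k^{-2/3}$ and define $w\ge0$ by $w^2=\min\{y^2,4t,4(T-t),T\}$. Every solution of $\partial_tf+ikyf+Sf=0$ satisfies*
$$\int_0^T\!\!\int k^2w^4|f|^2\,d\mu\,dt\le140^2\int_0^T\!\!\int|\nabla f|^2\,d\mu\,dt .$$

*Proof.* By shifting time slightly and passing to the limit, we may assume that $f$ is smooth up to $t=0$. Note that
$$|\nabla w|\le1,\qquad|\partial_t(w^2)|\le4,\qquad kw^3\le1 .$$
Put $U=(\partial_t+iky)f=-Sf$. With norms in $L^2(dt\,d\mu)$ over $(0,T)$, set
$$N=\|kw^2f\|,\qquad G=\|\nabla f\|,\qquad B=\|wU\| .$$
Both $N$ and $G$ are finite.

*Step 1: a bound on $B$.* The function $w_j=\min\{w,(j-|v|)_+\}$ satisfies the same three bounds as $w$. It has compact support in $v$ and vanishes at $t=0$ and $t=T$. Since $\nabla U=(\partial_t+iky)\nabla f+ikfe_1$, integration by parts gives
$$\begin{aligned}\|w_jU\|^2&=-\mathrm{Re}\iint\nabla(w_j^2U)\cdot\nabla\bar f\\&=\tfrac12\iint\partial_t(w_j^2)|\nabla f|^2-\mathrm{Re}\iint ikw_j^2f\bar f_y-2\,\mathrm{Re}\iint w_jU\,\nabla w_j\cdot\nabla\bar f\\&\le2G^2+NG+2\|w_jU\|G .\end{aligned}$$
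Solving this quadratic inequality and letting $j\to\infty$ yields
$$B\le G+\sqrt{3G^2+NG}.\tag{9}$$

*Step 2: a bound on $N$.* Fix $v'$ and $a>0$, and work on $(0,T)\times(0,a)$ with Lebesgue measure. Put
$$u=\min\{w,4(a-y)\},\qquad\omega=w^3u,\qquad\zeta=\tfrac14w^4u .$$
The functions $\omega$ and $\zeta$ are Lipschitz and vanish on the boundary of the rectangle. Also $0\le w_y\le1$. Almost everywhere:

- where $u=w$, we have $\omega_y=4w^3w_y$ and $\zeta_y=\frac54w^4w_y$;
- where $u<w$, we have $\omega_y=3w^2w_yu-4w^3$ and $\zeta_y=w^3w_yu-w^4$.

In both cases $|\omega_t|\le4w^3|w_t|$. Therefore
$$w^4\le\tfrac94\omega-\zeta_y,\qquad\omega\le w^4,\qquad|\omega_y|\le4w^3,\qquad|\omega_t|\le8w^2,\qquad\zeta\le\tfrac14w^5.\tag{10}$$

Multiply the identity $ikf=U_y-(\partial_t+iky)f_y$ by $\omega\bar f$ and integrate by parts:
$$ik\iint\omega|f|^2=-\iint U(\omega_y\bar f+\omega\bar f_y)+\iint f_y(\omega_t\bar f+\omega\bar U).$$
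We also have $-\iint\zeta_y|f|^2=2\,\mathrm{Re}\iint\zeta f\bar f_y$. By (10),
$$\iint k^2w^4|f|^2\le\iint\Big(\tfrac92kw^4|U||f_y|+9kw^3|U||f|+\big(18kw^2+\tfrac12k^2w^5\big)|f||f_y|\Big).$$
The same holds on $(-a,0)$ by reflection, so by (7) it holds for $dt\,d\mu$. Cauchy–Schwarz and $kw^3\le1$ give
$$N^2\le\tfrac92BG+9BN+\tfrac{37}2NG.\tag{11}$$

*Step 3.* Suppose $N>140G$. Then (9) gives $B\le(1+\sqrt{143})N/140\le13N/140$. Inserting this in (11) gives
$$1\le\frac{58.5}{140^2}+\frac{117}{140}+\frac{18.5}{140}<1,$$
a contradiction. ∎

### 4.2 The lower bound on the rate

Keep $T$ and $G$ as above. On $[T/4,3T/4]$ we have $w^4=\min\{y^4,T^2\}$, so Proposition 6 gives
$$E(k,T)\int_{T/4}^{3T/4}\|f\|^2\le(1+140^2)G^2 .$$
By (5),
$$\int_0^T\|f\|^2\le T\|f_0\|^2\le2\int_{T/4}^{3T/4}\|f\|^2+2TG^2 .$$
Testing with $g=1$ shows $E(k,T)\le k^2T^2\le1/T$. Hence
$$E(k,T)\int_0^T\|f\|^2\le4\cdot10^4\int_0^T\|\nabla f\|^2 .\tag{12}$$

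If $\tau\le k^{-2/3}$, take $T=\tau$. Otherwise take $T=k^{-2/3}$ and cover $[0,\tau]$ by subintervals of length $T$, with almost every point covered at most twice. Sum (12) over these intervals and use $E(k,\tau)\le10E(k,T)$ from Lemma 5.

In both cases the mode $k$ satisfies (6) with constant $E(k,\tau)/(4\cdot10^5)$. Since $E$ is nondecreasing in $k$, and $k\ge\kappa$, we obtain $\lambda_{\ne}\ge10^{-6}E(\kappa,\tau)$.

For (2), take $\tau=\kappa^{-2/3}$. By (12), Lemma 5 and the same covering argument, every mode $k\ge\kappa$ satisfies (6) with constant $E(k,\infty)/(4\cdot10^5)$. This is at least $\lambda':=10^{-6}E_\infty$. For $t\ge\tau$ it follows that
$$\|h(t)\|^2\le\mathcal H_\tau(t-\tau)\le e^{\lambda'\tau}e^{-\lambda't}\|h_0\|^2 .$$
The final bound is trivial for $t\le\tau$. Since $\lambda'\tau\le4\cdot10^{-6}$ by Lemma 5, the right-hand inequality in (2) follows.

### 4.3 The upper bound on the rate

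**Proposition 7.** *For every $\varepsilon>E(k,\tau)$ there is a solution with $\|f_0\|=1$ and $\|f(t)\|^2\ge1-27\varepsilon t$ on $[0,\tau]$.*

*Proof.* Choose a real, compactly supported Lipschitz function $g$, even in $y$, with $\|g\|=1$ and energy at most $\varepsilon$. To get evenness, replace a test function $g$ by $\big(\frac12|g(y,v')|^2+\frac12|g(-y,v')|^2\big)^{1/2}$, which does not increase the energy.

Put $r=\sqrt\tau$ and split the energy into
$$\varepsilon_0=\|\nabla g\|^2,\qquad\varepsilon_1=k^2\int_{|y|\le r}y^4g^2d\mu,\qquad\varepsilon_2=k^2\tau^2\int_{|y|>r}g^2d\mu .$$
Let $f$ be the solution with $f_0=g$. We compare it with
$$F=g\,e^{-ikt(y-\chi(y))},\qquad\chi(y)=\max\{-r,\min\{y,r\}\}.$$
We have $\|F\|=1$ and $(\partial_t+iky)F=ik\chi F$. For $t\le\tau$ we also have $\|\nabla F\|^2\le\varepsilon_0+\varepsilon_2$. By (5),
$$\delta(t):=1-\mathrm{Re}\langle f,F\rangle=\tfrac12\|f-F\|^2+\int_0^t\|\nabla f\|^2,$$
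and the equation gives
$$\delta'=\mathrm{Re}\langle\nabla f,\nabla F\rangle-\mathrm{Re}\langle f,ik\chi F\rangle .$$

We split the last term. On $\{|y|\le r\}$ the function $\chi F=yg$ is odd, so by (8) this region contributes at most $2\sqrt{\varepsilon_1}\|\nabla f\|$. On $\{|y|>r\}$ we may replace $f$ by $f-F$ without changing the real part, so this region contributes at most $\sqrt{\varepsilon_2/\tau}\,\|f-F\|$. Hence
$$\delta'\le\sqrt{5\varepsilon}\,\|\nabla f\|+\sqrt{\varepsilon/\tau}\,\|f-F\| .$$
Let $t\le\tau$ and $\delta^*=\max_{[0,t]}\delta$. Integrating gives $\delta^*\le(\sqrt5+\sqrt2)\sqrt{\varepsilon t\delta^*}$. Therefore
$$1-\|f(t)\|^2\le2\delta^*\le2(\sqrt5+\sqrt2)^2\varepsilon t\le27\varepsilon t.\qquad∎$$

Take $k=\kappa$ and $t_0=\min\{\tau,1/(27\varepsilon)\}$. This solution satisfies $\int_0^\tau\|f\|^2\ge t_0/2$ and $1-\|f(\tau)\|^2\le27\varepsilon t_0$. By (6), $\lambda_{\ne}\le54\varepsilon$. Proposition 7 with $\tau=t$ also gives the left-hand inequality in (2).

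### 4.4 Positivity of $E$

Write $\nabla V=Q(v)\,v$, where $Q\ge0$ is locally bounded. For a smooth vector field $Z$ and real $g\in C_c^\infty$, expanding $\|\nabla g+gZ\|^2\ge0$ gives
$$\|\nabla g\|^2\ge\int\big(\mathrm{div}Z-Q\,v\cdot Z-|Z|^2\big)g^2d\mu.\tag{13}$$

Take $Z=ye_1/(r^2+y^2)$ and put $z=y^2/r^2$. Then $v\cdot Z\le1$ and
$$r^2(\mathrm{div}Z-|Z|^2)=\frac{1-2z}{(1+z)^2}\ge\max\{1-4z,-1\}\ge\tfrac12-8\min\{z^2,1\}.$$
So for every $r>0$,
$$\frac{\|g\|^2}{2r^2}\le\|\nabla g\|^2+\int Qg^2d\mu+\frac8{r^6}\int\min\{y^4,r^4\}g^2d\mu.\tag{14}$$

Next take $Z=-v/(R^2+|v|^2)$ for any $R>0$. The bracket in (13) is then at least $\frac12Q1_{|v|\ge R}-d/R^2$. Hence
$$\int Qg^2d\mu\le2\|\nabla g\|^2+\Gamma\|g\|^2\tag{15}$$
holds with $\Gamma=2d/R^2+\sup_{|v|\le R}Q$.

Whenever (15) holds and $r^2\le1/(4\Gamma)$, inequality (14) gives
$$\frac{\|g\|^2}{4r^2}\le3\|\nabla g\|^2+\frac8{r^6}\int\min\{y^4,r^4\}g^2d\mu.\tag{16}$$
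This extends to $H^1(\mu)$ by density. Choose $r^2=\min\{1/(4\Gamma),\tau,k^{-2/3}\}$ and multiply by $k^2r^6\le1$. We get
$$E(k,\tau)\ge\tfrac1{32}\min\{k^2/(4\Gamma)^2,\ k^2\tau^2,\ k^{2/3}\}>0.\tag{17}$$
Theorem 1 is proved. ∎

## 5. Proof of Corollary 2

**(a)** Here $Q=\alpha\langle v\rangle^{\alpha-2}$. We first show that (15) holds with $\Gamma=C_\alpha\ell^{-2}$.

- If $\alpha\ge2$, take $R=d^{1/\alpha}$ in the formula for $\Gamma$.
- If $\alpha<2$ and $d\le5$, use $Q\le\alpha$.
- If $\alpha<2$ and $d\ge6$, take $Z=v/\langle v\rangle^2$ in (13). The bracket is at least $\frac d2\langle v\rangle^{-2}-Q$, which is at least $Q$ where $4\alpha\langle v\rangle^\alpha\le d$. Elsewhere $Q\le C_\alpha\ell^{-2}$. So the bracket is everywhere at least $Q-2C_\alpha\ell^{-2}$.

Now (17) gives the lower bound on $E$.

For the upper bound, the test function $g=1$ and Lemma 5 give
$$E(\kappa,\tau)\le\min\{\kappa^2m_4,\ \kappa^2\tau^2,\ 4\kappa^{2/3}\},\qquad m_4=\int y^4d\mu=\frac3{d(d+2)}\int|v|^4d\mu .$$
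Integration by parts gives $(d+4)\int|v|^4d\mu=\int|v|^6Q\,d\mu$. Also $|v|^2Q\ge2(d+4)$ for $|v|\ge R:=C_\alpha d^{1/\alpha}$. So the region $|v|\ge R$ carries at most half of $\int|v|^4d\mu$, and $\int|v|^4d\mu\le2R^4$. Hence $m_4\le C_\alpha\ell^4$, which proves (a).

**(b)** Apply (16) with $g=1$ and $r^2=1/(4\Gamma)$, using $\min\{y^4,r^4\}\le r^2y^2$. This gives $\int y^2d\mu\ge r^2/32$. Together with the bound on $m_4$, we get $\int y^2d\mu\asymp_\alpha\ell^2$.

For $\alpha\ge1$, $\mu$ is log-concave and spherically symmetric. For such measures Bobkov [3] proved that $c\le\mathrm{gap}\cdot\int y^2d\mu\le1$, with $c>0$ absolute. So $\mathrm{gap}\asymp_\alpha\ell^{-2}$. Moreover
$$L^{-2/3}=(\ell^{-2})^{2/3}(\ell^4L^{-2})^{1/3}\ge\min\{\ell^{-2},\ell^4L^{-2}\}.\tag{18}$$
The formula for $\lambda$ now follows from (a). Under the stated smallness condition on $L$, part (a) gives $\lambda_{\ne}\ge2\,\mathrm{gap}$, and so $\lambda=\lambda^\flat=2\,\mathrm{gap}$.

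It remains to bound $\lambda^\flat$ from above. We already know that $\lambda^\flat\le2\,\mathrm{gap}$.

Put $D=4\kappa^2m_4$. We claim that $\lambda^\flat\le8D$, and may assume $\mathrm{gap}\ge4D$. Take the mode $\kappa$ with $f_0=1$. Set $\varrho=\int f\,d\mu$ and
$$Y=2|\varrho|^2-\|f\|^2=|\varrho|^2-\|f-\varrho\|^2 .$$
By (8), $|\varrho'|=\kappa|\int yf\,d\mu|\le\sqrt D\,\|\nabla f\|$. Therefore
$$Y'\ge2\|\nabla f\|^2-4\sqrt D\,|\varrho|\,\|\nabla f\|\ge\|\nabla f\|^2-4D|\varrho|^2\ge-4DY .$$
So $\|f(t)\|^2\ge Y(t)\ge e^{-4Dt}$, which proves the claim.

Finally, apply Proposition 7 on $[0,2\tau]$, using $E(\kappa,2\tau)\le4\kappa^2\tau^2$ and $\mathcal H_\tau(\tau)\ge\|h(2\tau)\|^2$. This gives $e^{-\lambda^\flat\tau}\ge1-216\kappa^2\tau^3$. If $\kappa^2\tau^3\le1/432$, it follows that $\lambda^\flat\le432\kappa^2\tau^2$. Otherwise $\kappa^2\tau^2\gtrsim\kappa^{2/3}$, and by (18) the two previous bounds suffice.

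**(c)** Put $r=\kappa^{-1/3}\ge1$. By Theorem 1 and Lemma 5, $\lambda_{\ne}\asymp E(\kappa,r^2)$. In polar coordinates,
$$M:=\int\min\{y^4,r^4\}\,d\mu\asymp\int_{|v|\le r}y^4d\mu .$$
This is of order $1$, $\log(2r)$ or $r^{4-q}$ in the three cases. It therefore suffices to show $E(\kappa,r^2)\asymp\kappa^2M$. The test function $g=1$ gives the upper bound.

For the lower bound, let $\mathcal E(g)$ be the energy defining $E(\kappa,r^2)$. The Hardy–Poincaré inequality [2] provides a constant $c=c(g)$ with
$$\int(g-c)^2\langle v\rangle^{-2}d\mu\le C_{d,q}\|\nabla g\|^2 .$$
On $\{|v|\le r\}$ we have $\kappa^2y^4\le2\langle v\rangle^{-2}$. Using $c^2\le2g^2+2(g-c)^2$ there, we get $c^2\kappa^2M\lesssim\mathcal E(g)$.

Since $Q=(d+q)\langle v\rangle^{-2}$, inequality (14) applied to $g-c$ gives
$$r^{-2}\|g-c\|^2\lesssim\mathcal E(g)+c^2\kappa^2M\lesssim\mathcal E(g).$$
As $\kappa^2M\le r^{-2}$, these two bounds give $\kappa^2M\|g\|^2\lesssim\mathcal E(g)$. ∎

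## 6. Proof of Theorem 3

For $A=S+iW$ put
$$\Psi=\inf\{\|(A-is)f\|:s\in\mathbb R,\ f\in C_c^\infty,\ \|f\|=1\}.$$
Wei's theorem [16] states that $\|e^{-tA}\|\le e^{\pi/2-\Psi t}$ for every m-accretive operator on a Hilbert space. We prove that
$$\Lambda(W)\le\Psi\le36\Lambda(W).\tag{19}$$

*First inequality.* Suppose $\|f\|=1$ and $\|(A-is)f\|\le\varepsilon$, and put $g=|f|$. Then $\|\nabla g\|^2\le\|\nabla f\|^2\le\varepsilon$. For real $\varphi$,
$$\int(W-s)\varphi g^2d\mu=\mathrm{Im}\langle(A-is)f,\varphi f\rangle-\mathrm{Im}\int\bar f\,\nabla f\cdot\nabla\varphi\,d\mu .$$
This implies (3).

*Second inequality.* Assume $\Psi>0$, and let $(g,s,\varepsilon)$ be as in the definition of $\Lambda(W)$. By Wei's bound, $f=(A-is)^{-1}g$ exists. It is $C^1$ by elliptic regularity. It satisfies $\|f\|\le1/\Psi$ and $\|\nabla f\|^2=\mathrm{Re}\langle g,f\rangle\le1/\Psi$.

Put $\delta=\sqrt{\varepsilon\Psi}$, $\theta=\sqrt{\varepsilon/\Psi}$ and $u=(g-\delta|f|)_+$. Testing the equation for $f$ with $u$ and taking real parts gives
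$$1-\theta\le\int gu\,d\mu=\mathrm{Re}\int\nabla f\cdot\nabla u\,d\mu-\int(W-s)\,u\,\mathrm{Im}f\,d\mu .$$
The first term on the right is at most $\|\nabla f\|(\sqrt\varepsilon+\delta\|\nabla f\|)\le2\theta$.

For the second term, let $\Phi(z)=(1-\delta|z|)_+\mathrm{Im}\,z$. This function is 1-Lipschitz and vanishes for $|z|\ge1/\delta$. For $\eta>0$, the function $\varphi_\eta=\Phi(f/(g+\eta))$ therefore satisfies
$$g|\varphi_\eta|\le|f|,\qquad g|\nabla\varphi_\eta|\le|\nabla f|+|\nabla g|/\delta .$$
Also $g^2\varphi_\eta\to u\,\mathrm{Im}f$ as $\eta\to0$. By (3) and dominated convergence, the second term is at most $2\theta+\theta^2$. Hence $1\le5\theta+\theta^2$, so $\theta\ge1/6$. This proves (19).

*From (19) to the rates.* Let $\|f_0\|=1$. Summing (6) over consecutive windows gives $\lambda_{\ne}\int_0^\infty\|f\|^2\le1$. If $\|(A-is)f_0\|\le\varepsilon$, then $\|f(t)\|\ge1-\varepsilon t$, so $\lambda_{\ne}\le3\varepsilon$. Hence $\lambda_{\ne}\le108\Lambda$.

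Conversely, every nonzero mode satisfies $\|f(t)\|^2\le\min\{1,e^{\pi-2\Lambda t}\}$. For $\tau\ge2/\Lambda$ this gives
$$\frac{1-\|f(\tau)\|^2}{\int_0^\tau\|f\|^2}\ge\frac{2\Lambda(1-e^{\pi-4})}{\pi+1}\ge\frac\Lambda4.\qquad∎$$

## 7. Proof of Theorem 4

We use a modified norm as in Dolbeault, Mouhot and Schmeiser [11], with the shifted resolvent of Fan, Li and Lu [12]. The difference is that we build it from the momentum $v$ instead of the velocity $\nabla V$. All error terms are then controlled by the dissipation, without a Poincaré inequality in $v$.

Let $\Pi$ denote integration against $\mu$, let stars denote adjoints, and put $S_x=\nabla_x^*\nabla_x$. Equation (4) reads
$$\dot h=-\nabla_v^*\nabla_xh+\nabla_x^*\nabla_vh-\xi\nabla_v^*\nabla_vh .$$
Fix $m>0$. For real $h$ define
$$\rho=\Pi h,\qquad j=\Pi(vh),\qquad u=(m+S_x)^{-1}\rho,\qquad I=\langle j,\nabla u\rangle,$$
$$G=\|\nabla_vh\|,\qquad X^2=\langle\rho,S_xu\rangle=\|S_xu\|^2+m\|\nabla u\|^2 .$$
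By (M), $\|j\|\le\sqrt P\,\|h-\rho\|$. By the spectral theorem, $\|\nabla u\|\le\|\rho\|/(2\sqrt m)$. Hence $|I|\le\frac14\sqrt{P/m}\,\|h\|^2$.

First let $h\in C_c^\infty$. Put $J=\Pi\nabla_vh$, and let $M$ be the matrix with rows $M_i=\Pi(v_i\nabla_vh)$. The derivatives in the direction $\dot h$ are
$$\dot\rho=\nabla_x^*J,\qquad\dot j_i=-\partial_i\rho+\nabla_x^*M_i-\xi J_i .$$
Therefore
$$\dot I=-X^2+\langle M,\nabla^2u\rangle-\xi\langle J,\nabla u\rangle+\langle j,\nabla(m+S_x)^{-1}\nabla_x^*J\rangle .$$
We estimate the terms using three facts.

- We have $\|J\|\le G$. By (M), $\|j\|\le PG$, and $\|M\|\le\sqrt P\,G$ in Hilbert–Schmidt norm.
- Bochner's formula gives $\|\nabla^2u\|^2\le\|S_xu\|^2+K\|\nabla u\|^2\le(1+K/m)X^2$.
- The operator $\nabla(m+S_x)^{-1}\nabla_x^*$ has norm at most 1.

With $\Theta=\sqrt{P(1+K/m)}+\xi/\sqrt m$, we obtain
$$\dot I\le-X^2+\Theta XG+PG^2\le-\tfrac12X^2+\tfrac32\Theta^2G^2 .$$
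Both sides are continuous in the graph norm of the generator, so this extends to its domain. We may assume that $h_0$ lies in the domain. Indeed, approximating $h_0$ by $\frac1\eta\int_0^\eta h(t)\,dt$ preserves the mean and does not increase the oscillation.

Put $\delta=\xi/\Theta^2$ and $\mathcal L=\|h\|^2+\delta I$. Since $\Theta^2\ge4\xi\sqrt{P/m}$ and $\frac d{dt}\|h\|^2=-2\xi G^2$,
$$\tfrac{15}{16}\|h\|^2\le\mathcal L\le\tfrac{17}{16}\|h\|^2,\qquad\dot{\mathcal L}\le-\tfrac\xi2G^2-\tfrac\delta2X^2.\tag{20}$$

**(a)** Let $m$ be the spectral gap of $\nu$. Then $X^2\ge\|\rho\|^2/2$. Also $\xi G^2\ge\frac\xi P\|h-\rho\|^2\ge\delta\|h-\rho\|^2$. So (20) gives $\dot{\mathcal L}\le-\frac4{17}\delta\mathcal L$. The claim follows from $\Theta^2\le2(P(m+K)+\xi^2)/m$.

**(b)** Take $m=1$ and put $O=\mathrm{osc}(h_0)$. By the Markov property, $h(t)$ and $u(t)$ have oscillation at most $O$. Also $u$ has mean zero. The two weak Poincaré inequalities give
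$$\|h-\rho\|^2\le sG^2+\beta_v(s)O^2,$$
$$\|\rho\|^2=\|u\|^2+2\|\nabla u\|^2+\|S_xu\|^2\le(s+2)X^2+\beta_x(s)O^2 .$$
By (20), at every time and for every $s\ge1$,
$$\dot{\mathcal L}\le-\frac cs\Big(\mathcal L-\tfrac{17}{16}(\beta_x+\beta_v)(s)\,O^2\Big).$$
Grönwall's lemma with $s$ fixed proves the first claim. For the second, choose $s=ct/(r+1)$ for large $t$. Then $(t^{r+1}\mathcal L)'$ is bounded above, so $\mathcal L=O(t^{-r})$.

The first row of the table follows by taking $s=t^{(2-2\theta)/(2-\theta)}$ with $\theta=\min\{a,\alpha\}$. The other rows follow from the second claim. ∎
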